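\documentclass[paper=a4]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Gr\"unbaum's Conjecture for 4-Connected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum conjectured in 1970 that every 3-connected planar graph has a spanning tree such that both the tree and its co-tree have maximum degree at most three. We prove the conjecture for all 4-connected planar graphs and their duals.

For arbitrary 3-connected planar graphs, we obtain the conjectured bound for either one of the two trees, together with the bound four for the other. Previously, the bound four was known for both trees, and the bounds three and four were known for 4-connected graphs.
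\end{abstract}

\section{Introduction}

Spanning trees of a plane graph $G$ come in pairs. If $T$ is a spanning tree of $G$, the duals of the edges outside $T$ form a spanning tree of the dual graph, the \emph{co-tree} of $T$. Barnette~\cite{Barnette} showed that every 3-connected planar graph has a spanning tree of maximum degree at most three. His theorem also applies to the dual, but it produces two unrelated trees. Gr\"unbaum~\cite{Gruenbaum} conjectured that the bound can be met by a tree and its own co-tree at once.

Our main result is a construction that misses the conjectured bound only at vertices for which it exhibits a small cut.

\begin{theorem}\label{thm:main}
Every 3-connected planar graph $G$ has a spanning tree $T$ such that the co-tree of $T$ has maximum degree at most three, $T$ has maximum degree at most four, and every vertex of degree four in $T$ belongs to a 3-vertex-cut of $G$.
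\end{theorem}

A 4-connected graph has no such cut, and the dual of a 3-connected planar graph is 3-connected. Hence we get:

\begin{corollary}
Gr\"unbaum's conjecture holds for all 4-connected planar graphs and their duals.
\end{corollary}

\begin{corollary}
Every 3-connected planar graph has a spanning tree of maximum degree at most three whose co-tree has maximum degree at most four.
\end{corollary}

We do not prove the conjecture for all 3-connected planar graphs. Section~\ref{sec:conclusion} explains what is missing.

The plan of the proof resembles that of the certifying test for 3-edge-connectivity of Mehlhorn, Neumann, and Schmidt~\cite{MNS}. They decompose a graph into one piece for each non-tree edge of a special spanning tree. Most pieces can be handled at once. The others are grouped into components, a single starting point unlocks a whole component, and a component without a starting point yields a small cut. We work in the vertex-face incidence graph, with its faces in a role similar to that of their chains.

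Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to a statement about hexagons, and Section~\ref{sec:quads} introduces the decomposition. In Section~\ref{sec:cycles} we show that every obstacle is again a hexagon. The obstacles are grouped in Section~\ref{sec:corners} and removed in Sections~\ref{sec:opening} and~\ref{sec:black}. Section~\ref{sec:verify} verifies the result.

\section{Related Work}

Biedl~\cite{Biedl} used canonical orderings to find a tree and a co-tree of maximum degree at most five. Ortlieb and Schmidt~\cite{OS} lowered both bounds to four. For 4-connected planar graphs, Ortlieb~\cite{Ortlieb} obtained a tree of maximum degree at most three with a co-tree of maximum degree at most four. To our knowledge, these are the best earlier results.

The papers~\cite{OS,Ortlieb} start from the bidirected edges of a minimal Schnyder wood and then break the cycles that these edges form. Our starting point is essentially theirs, but we describe it through the orientations of Fusy, Poulalhon, and Schaeffer~\cite{FPS}. What is new is that we break the cycles on one side without raising any degree bound. Shrinking such a cycle and choosing one arc that leaves it is an idea familiar from Edmonds' branching algorithm~\cite{Edmonds}.

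\section{Preliminaries}\label{sec:prelim}

The \emph{radial graph} $Q$ of a 3-connected plane graph $G$ has a \emph{white node} for every vertex of $G$, a \emph{black node} for every face, and an edge for every incidence. It is simple and has minimum degree at least three. All its faces are bounded by 4-cycles, and all its 4-cycles bound faces; see~\cite{FPS}.

A face bounded by a 4-cycle is a \emph{quad}. It has a white and a black diagonal. In $Q$, these are an edge of $G$ and its dual edge. A \emph{marking} selects one diagonal in every quad, and it is \emph{acyclic} if the selected diagonals form a forest. Since $Q$ has two more nodes than quads, an acyclic marking of $Q$ consists of a spanning tree of $G$ and its co-tree.

\begin{lemma}\label{lem:complete}
Let some quads of a bipartite plane graph be marked, and let some further edges between nodes of equal color be drawn without crossings in a face that is not a quad. If these diagonals and edges form a forest, the remaining quads can be marked so that they still form a forest.
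\end{lemma}

\begin{proof}
Consider an unmarked quad. If its white diagonal closes a cycle, this cycle separates the two black nodes of the quad. No black path crosses it, so the black diagonal closes no cycle.
\end{proof}

A \emph{dissection} is a simple, properly 2-colored plane graph with at least one inner node, in which the outer face is bounded by a 6-cycle, all inner faces are quads, and every 4-cycle bounds an inner face. The 6-cycle is its \emph{rim}. The rim has no chord, as a chord would split it into two 4-cycles. A white node is \emph{critical} if it lies on a 6-cycle that has a white node in its interior. Indices on a rim are taken modulo three.

\begin{theorem}\label{thm:hex}
Let $D$ be a dissection with rim $x_1y_1x_2y_2x_3y_3$, read in either direction, in which every $x_i$ has degree at least three. Let $\emptyset\neq I\subseteq\{1,2,3\}$, where $|I|=1$ if the $x_i$ are black. Charge the edge $x_iy_i$ to $x_i$. Charge the edge $y_ix_{i+1}$ to $y_i$ if $i\in I$, and to $x_{i+1}$ otherwise. Then $D$ has an acyclic marking in which
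\begin{compactenum}[(1)]
\item the degree of every rim node is at most the number of edges charged to it,
\item every inner node has degree at most three, or is critical and has degree four, and
\item the nodes $x_{i+1}$ with $i\in I$ lie in distinct components.
\end{compactenum}
\end{theorem}

For $i\notin I$, we call the node $y_i$ \emph{closed} and the pair $x_ix_{i+1}$ a \emph{closed side}. By (1), no marked diagonal meets a closed node $y_i$. Hence the diagonals around it connect $x_i$ with $x_{i+1}$. By (3), the marking therefore connects exactly those $x_i$ that are connected by closed sides.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:hex}]
By Euler's formula, $Q$ has a node $v$ of degree three. Let $y_1,y_2,y_3$ be its neighbors and let $x_1,x_2,x_3$ be the nodes opposite to $v$ in its three quads. The $x_i$ are distinct, as no $y_i$ has degree two. Since $Q$ has at least eight nodes, $D=Q-v$ is a dissection.

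Apply Theorem~\ref{thm:hex} with $I=\{1\}$ and mark the three quads at $v$ by Lemma~\ref{lem:complete}. This adds at most one diagonal at each $x_i$ and at most two at each $y_i$. So $v$ and all rim nodes have degree at most three.

Consider a critical inner node and a 6-cycle witnessing this. The cycle has a white node in its interior. It misses a white rim node, which lies in its exterior. Hence its three white nodes form a cut of $G$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:hex} by induction on the number of quads. After a reflection, we may assume that $x_1y_1x_2y_2x_3y_3$ is the clockwise order.

\section{Quad Decompositions}\label{sec:quads}

We use a spanning tree of the inner nodes for which every other inner edge determines one quad.

\begin{theorem}[Fusy, Poulalhon, and Schaeffer~{\cite[Section~4]{FPS}}]\label{thm:fps}
In every dissection, each edge not on the rim can be given one or both directions such that inner nodes have outdegree three, rim nodes have outdegree zero, no cycle is directed clockwise, and the edges with both directions form a spanning tree on the inner nodes.
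\end{theorem}

For each $i\notin I$, add a node $z_i$ adjacent to $y_i$ and $y_{i+1}$ in the outer face of $D$, so that $x_{i+1}$ becomes an inner node. As $x_{i+1}$ has degree at least three, it is the only common neighbor of $y_i$ and $y_{i+1}$ in $D$. Hence the result $D'$ is a dissection.

If $D'$ has only one inner node, then $I=\{1,2,3\}$ and this node is adjacent to all $x_i$. Marking its three diagonals proves Theorem~\ref{thm:hex}. So assume that $D'$ has at least two inner nodes.

Orient $D'$ by Theorem~\ref{thm:fps} and direct its rim clockwise. A direction $uv$ of an edge is a \emph{dart} of $u$. It \emph{lies in} the quad on its right. Edges are \emph{one-way} or \emph{two-way}.

\begin{lemma}\label{lem:quads}
The nodes of every quad can be listed in clockwise order as $(a,b,c,d)$ such that $ab$, $bc$, $cd$, and $ad$ are darts and $da$ is not.
\end{lemma}

\begin{proof}
A directed cycle through a rim node is the rim, so no quad is directed clockwise. Thus at most three darts lie in each quad. If there are $n$ inner nodes, there are $3n+6$ darts and $n+2$ quads. So exactly three darts lie in each quad, and the fourth edge has the opposite direction only.
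\end{proof}

We always write quads in this form. The node $a$ \emph{owns} the quad, $ac$ is its \emph{main diagonal}, and $bd$ is its \emph{side diagonal}. An inner node of $D'$ owns one quad for each one-way edge leaving it. It has a two-way edge, so it owns at most two quads. Rim nodes of $D'$ own none.
\begin{compactitem}
\item A \emph{single} $v$ owns one quad $(v,b,c,t)$. Its darts in clockwise order are $vb$, $vt$, and $vg$, where $vg$ is two-way. We call $t$ its \emph{target} and $g$ its \emph{partner}.
\item A \emph{twin} $v$ owns a \emph{first quad} $(v,b,c,d)$ and a \emph{second quad} $(v,d,c',t)$. Its darts in clockwise order are $vb$, $vd$, and $vt$. We call $t$ its \emph{target}.
\end{compactitem}

For $i\notin I$, the node $x_{i+1}$ is a twin with second quad $(x_{i+1},y_i,z_i,y_{i+1})$. We call it a \emph{rim twin}. We now delete the nodes $z_i$ again, and \emph{inner} refers to $D$ from here on. A closed node has no dart left.

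Darts will pay for degrees. Every inner node has three darts lying in quads of $D$. For a rim node, the number of such darts equals the number of edges charged to it.

If we mark the main diagonal in every quad, the darts $ab$ and $cd$ pay for it. The first quad of an inner twin can also afford its side diagonal, because $d$ has an unused dart in the second quad. So the only difficulty is that the other main diagonals may form cycles.

\section{Cycles as Hexagons}\label{sec:cycles}

A quad $(a,b,c,d)$ contains the \emph{main arc} $a\to c$, whose \emph{pivot} is $d$. If $d$ is a white single with partner $c$, the quad also contains the \emph{side arc} $d\to b$, whose pivot is $c$. In both cases, the pivot is on the right of the arc, both ends of the arc have a dart to the pivot, and the dart from the head lies in the quad.

The \emph{default arc} of a single or a twin is the main arc of the last quad of $D$ that it owns. The \emph{turning arc} of an inner twin is the main arc of its first quad. The turning arc of a white single is its side arc, if it has one.

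The pivot of an arc entering a single or a twin $v$ is the target or the partner of $v$, since the other darts of $v$ lie in quads that $v$ owns. A directed cycle of arcs is \emph{proper} if every side arc leaving a node $v$ is preceded by an arc whose pivot is the target of $v$.

A node of a proper cycle is a \emph{corner} if its entering arc and its leaving arc have different pivots. There are two kinds of corners.
\begin{compactitem}
\item A \emph{plain corner} is a single whose entering pivot is its partner. It is left by its default arc.
\item A \emph{turning corner} has its target as entering pivot. It is left by its turning arc, or it is a rim twin.
\end{compactitem}
At every other node of the cycle, both pivots are the target and the leaving arc is the default arc.

\begin{lemma}\label{lem:hexagon}
A proper cycle $Z$ runs counterclockwise and has exactly three corners. Its corners and pivots form the rim of a dissection, which consists of the quads of $Z$ and the quads inside $Z$. We call it the \emph{hexagon} of $Z$. Moreover:
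\begin{compactenum}[(1)]
\item Every corner has degree at least three in the hexagon, and some inner node of the hexagon has the color opposite to $Z$.
\item No dart of a corner lies in a quad inside $Z$.
\item The owner of a quad of the hexagon is an inner node of the hexagon, unless it is a corner and the quad contains its leaving arc.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $Z$ have $k$ arcs, $s$ of which are side arcs. Let $p$ nodes and $f$ whole quads lie inside $Z$. The interior of $Z$ consists of these quads and $k$ triangles, so Euler's formula gives $p=f+1$.

Let $r$ be the number of darts of the $p$ nodes that lie in quads of $Z$. The $f$ quads contain $3f$ darts, of which $3p-r$ belong to the $p$ nodes. Hence exactly $r-3$ darts of nodes of $Z$ lie in quads inside $Z$.

Suppose that the interior is on the right of $Z$. A pivot has a dart in the quad of a side arc, but not in the quad of a main arc. So $r=s$. On the other hand, the tail of every side arc has two darts in quads on the right of $Z$, namely the dart to its partner and the dart in its own quad. This gives $2s\le s-3$, a contradiction.

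So the interior is on the left. The node on the left of an arc always has a dart in its quad, and hence $r=k$. At a node $v$ of $Z$, the quads on the left are those that come clockwise after the entering quad and before the leaving quad. By the clockwise orders in Section~\ref{sec:quads}, they contain no dart of $v$ if $v$ is a corner, and exactly one otherwise. This proves (2), and it shows that exactly $k-3$ nodes of $Z$ are not corners.

The pivot changes at each of the three corners, so the three pivots are distinct. Thus corners and pivots form a 6-cycle. The triangles on the right of $Z$ form three fans, one at each pivot. Together with the interior of $Z$ they fill the disk bounded by the 6-cycle.

For (1), the entering and the leaving quad of a corner are distinct, and the node on the left of an arc is inside $Z$. For (3), the owner of a quad of $Z$ is the tail of its arc or lies on the left of it. For a quad inside $Z$, use (2).
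\end{proof}

\section{A Classification of Corners}\label{sec:corners}

Let $w$ be a plain corner of a proper white cycle, with partner $g$ and target $t$. Let $q(w)$ be the quad in which the dart $gw$ lies. It is outside the hexagon of the cycle. Since $gw$ is one of the three darts in $q(w)$, the following types are exhaustive.
\begin{compactitem}
\item \emph{Type 1:} $q(w)=(m,b,g,w)$. The \emph{port} of $w$ is $w$ itself.
\item \emph{Type 2:} $q(w)=(u,g,w,t)$ is the second quad of a twin $u$. The \emph{port} of $w$ is $u$.
\item \emph{Type 3:} $q(w)=(u,g,w,t)$ is not a second quad.
\item \emph{Type 4:} $q(w)=(g,w,t,s)$.
\end{compactitem}
A port has target $t$, it has a turning arc with pivot $g$, and it determines $w$. Corners of Types 3 and 4 have no port. In Types 2 to 4, the node $w$ has no turning arc, and $q(w)$ is the only quad at $w$ outside the hexagon.

A \emph{hole sequence} is a sequence of hexagons of proper white cycles, called \emph{holes}, with two properties. No two holes share a quad, and every turning corner other than a rim twin is the port of a plain corner of an earlier hole. We fix a hole sequence that covers as many quads as possible.

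A port that is a turning corner of a hole is a \emph{link} between the two holes concerned. All other ports are \emph{free}. A plain corner is \emph{linked} if it has a port and this port is a link. Otherwise it is \emph{unlinked}.

The links group the holes into connected \emph{clusters}. The \emph{body} of a cluster consists of the quads of its holes and the quads $q(w)$ of its linked corners of Type 2. The body is connected through shared edges.

Let $w$ be a plain corner of a hole. That hole contains the quad owned by $w$, so $w$ can belong to a second hole only as a turning corner. Hence $q(w)$ is in no hole unless $w$ is a link. Likewise, the turning arc of a free port is in no hole.

Let $F$ be the digraph on the white nodes in which every port has its turning arc, every other single or twin has its default arc, and all arcs in holes are deleted.

\begin{lemma}\label{lem:holes}\
\begin{compactenum}[(1)]
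\item No corner of a hole is a rim twin.
\item Every cluster has an unlinked corner.
\item $F$ has no directed cycle.
\end{compactenum}
\end{lemma}

\begin{proof}
(1): The arc leaving a rim twin has a closed pivot. Suppose that some hole has a closed pivot $y_i$, and take the first such hole. Its arcs with pivot $y_i$ end at a corner $v$. This corner is not plain, as $y_i$ has no dart. It is not a port, as the target of a port is a pivot of an earlier hole. So $v$ is the rim twin $x_i$, and the next pivot $y_{i-1}$ is closed. Repeating the argument gives $I=\emptyset$, a contradiction.

(2): At a turning corner and at a linked corner, both rim edges of the hole have quads of the body on both sides. The same holds for all four edges of $q(w)$ if $w$ is linked and of Type 2. Without an unlinked corner, the body would therefore have no boundary edge.

(3): Suppose that $Z$ is a cycle of $F$. If $Z$ leaves $w$ by a side arc, the dart from $w$ to its partner lies in a hole. So $Z$ is proper.

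No arc of $F$ is in the body of a cluster. Hence every body lies entirely inside or entirely outside $Z$. Delete the clusters inside $Z$ and append the hexagon of $Z$ to the sequence.

Consider a port on $Z$, belonging to the corner $w$. The quad of its default arc is not a quad of $Z$, so it is outside $Z$ by Lemma~\ref{lem:hexagon}.(2). This quad belongs to the hole of $w$ or shares an edge with it. So that hole was not deleted. We have found a hole sequence that covers more quads, a contradiction.
\end{proof}

\section{Opening the Holes}\label{sec:opening}

We will apply Theorem~\ref{thm:hex} to the holes, with the corners as the nodes $x_i$. For this purpose, we declare each corner of each hole \emph{open} or \emph{shut}. A rim edge is charged to its corner, with two exceptions. At an open plain corner, the edge to the entering pivot is charged to that pivot. At an open turning corner, the edge to the leaving pivot is charged to that pivot.

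A hole is \emph{admissible} if it has an open corner and its open corners are all plain or all turning. Its charges then have the form required in Theorem~\ref{thm:hex}, for one of the two directions of the rim. Every component of the graph of its closed sides contains exactly one open corner.

Each link is set in one of two ways. A \emph{forward} link has its plain corner open and its turning corner shut. For a \emph{backward} link it is the other way round.

The \emph{skeleton} of a cluster is the graph on its corners that consists of the closed sides of its holes and the edges $uw$ for its linked corners $w$ of Type 2 with port $u$. The next lemma shows that one open unlinked corner suffices for a whole cluster.

\begin{lemma}\label{lem:cluster}
Let $X$ be a nonempty set of unlinked corners of a cluster. Open these corners and shut the other unlinked corners. Then the links can be set such that every hole of the cluster is admissible and the skeleton is a forest with exactly one node of $X$ in each component.
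\end{lemma}

\begin{proof}
We use induction on the number of holes; the maximality of the sequence plays no role. Let $H$ be the last hole of the cluster. Its removal leaves clusters $K_1,\dots,K_p$ with $p\ge0$. Each of them has a link to $H$, and the plain corners of these links become unlinked.

If $X$ contains a plain corner of $H$, set all links to $H$ forward. Otherwise, set the links from $K_j$ to $H$ backward if $K_j$ meets $X$, and forward if it does not. In the second case some $K_j$ meets $X$. So $H$ is admissible in both cases.

Let $X_j$ consist of the corners of $K_j$ in $X$ and the plain corners of its forward links to $H$. This set is nonempty, so induction applies to $K_j$ and $X_j$.

A tree of $K_j$ that contains the plain corner of a forward link to $H$ contains no node of $X$. It is attached to the closed sides of $H$ by that link only. In the first case, every component of the closed sides of $H$ contains exactly one node of $X$. In the second case, every such component is attached by exactly one backward link to a tree that contains a node of $X$. The claim follows.
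\end{proof}

We now choose the sets $X$, whose elements we call \emph{exits}, and mark most quads outside the holes.

\medskip\noindent\textbf{Step 1.}
By Lemma~\ref{lem:holes}.(3), we can order the white nodes so that all arcs of $F$ point forward. In each cluster that has a free port, \emph{select} the last free port and make its corner an exit.

A quad that contains the turning arc of a selected port is marked with that arc. The first quad of an inner twin is left unmarked if it is outside the holes and neither quad of the twin contains such an arc. We call these quads \emph{loose}. Every other quad outside the holes is marked with its main diagonal.

\medskip\noindent\textbf{Step 2.}
Consider the marked white arcs, except the arcs $u\to w$ at corners of Type 2. Identify the corners and ports of each cluster to one node, keeping loops. In the resulting digraph $F'$, every node has outdegree at most one.

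An arc of $F'$ enters a cluster either at a free port or at a corner of Type 3 or 4. Indeed, all quads through which an arc can enter a link are in holes, and a corner of Type 2 is entered only from its port.

Every cycle of $F'$ enters some cluster at a corner of Type 3 or 4. Otherwise the cycle would move forward in our order along each arc, and it would not move backward when passing from a free port to the selected port of the same cluster. For each cycle of $F'$, choose one such corner and make it a second exit of its cluster. The cycles of $F'$ are disjoint, so no cluster gets more than two exits.

\medskip\noindent\textbf{Step 3.}
Consider a cluster without a free port. Its unlinked corners have Types 3 and 4. If one of them, say $w$, has $q(w)$ marked white, make $w$ the exit. Otherwise, if one of them has $q(w)$ loose, mark $q(w)$ white and make $w$ the exit. If neither is possible, the cluster is \emph{stuck}. All unlinked corners $w$ of a stuck cluster have Type 4, and their quads $q(w)$ are marked black.

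\medskip
Apply Lemma~\ref{lem:cluster} to every cluster that is not stuck. Let $W$ be the graph of all white diagonals marked so far and all closed sides in these clusters.

\begin{lemma}\label{lem:white}
$W$ is a forest. All corners of a cluster that is not stuck lie in one component of $W$. If the $x_i$ are white, the nodes $x_{i+1}$ with $i\in I$ lie in distinct components.
\end{lemma}

\begin{proof}
Direct every skeleton towards its exits. At an exit $w$ of Type 2, direct the edge $uw$ towards the port $u$. Direct every diagonal marked in Step 3 away from its exit. Direct all other diagonals as arcs. Then every node has outdegree at most one.

Suppose that Step 3 marks $q(w)$ for a cluster $K$. Then no arc of $F'$ enters $K$. No diagonal marked in Step 3 enters $K$ either. Such a diagonal would end at a corner $w'$ of Type 3 or 4 and lie in $q(w')$, but the quad $q(w')$ determines $w'$, so the diagonal would start at $w'$. Hence these diagonals are on no directed cycle.

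A directed cycle of $W$ would therefore yield a cycle of $F'$. It would pass through a second exit, which has outdegree zero. So there is no directed cycle, and $W$ is a forest with exactly one node of outdegree zero in each component. The nodes $x_{i+1}$ with $i\in I$ own no quad and have outdegree zero.

A skeleton with one exit is a tree. A skeleton with two exits consists of two trees. They are joined along the cycle of $F'$ that caused the second exit, since all other clusters on this cycle have one exit.
\end{proof}

\section{The Black Cycles}\label{sec:black}

Every black diagonal marked so far is a main arc, and every black node is the tail of at most one of them. So the black cycles are directed, proper, and pairwise disjoint. None of them uses a quad of the body of a cluster. Hence every body lies entirely inside or entirely outside each black cycle.

\begin{lemma}\label{lem:stuck}
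Every stuck cluster lies inside a black cycle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:holes}.(2), the cluster has an unlinked corner $w$. The quad $q(w)=(g,w,t,s)$ is marked with the arc $g\to t$. We claim that $t$ is again the partner of an unlinked corner of the cluster.

A \emph{run} is the part of the cycle of a hole between two consecutive corners. Start with the run that leaves $w$; its pivot is $t$. Whenever the current run ends at one of the two corners of a link, continue with the run that leaves the other corner. This preserves the pivot: the entering pivot of either corner is the leaving pivot of the other.

No run has two predecessors in this process, and the first run has none. So the process stops, and it stops at an unlinked corner with entering pivot $t$. This proves the claim.

Repeating the claim, we find a black cycle all of whose quads have the form $q(w)$ for corners $w$ of the cluster. These corners are on the left of the cycle. By Lemma~\ref{lem:hexagon}, they are inside it.
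\end{proof}

\begin{lemma}\label{lem:pivots}
No corner of a black cycle is a rim twin. One can choose a pivot of each black cycle such that the chosen pivots are distinct critical inner nodes.
\end{lemma}

\begin{proof}
Let $p$ be a pivot of a black cycle, and let $v$ be the corner at which the arcs with pivot $p$ end. If $v$ is plain, assign the dart $pv$ to the cycle. If $v$ is an inner twin, its first quad is not loose. So its second quad $(v,b,g,p)$ is marked with the side arc of $p$, and we assign the dart $pg$.

A closed node has no dart. So the arcs with a closed pivot $y_i$ can only end at the rim twin $x_i$. As in Lemma~\ref{lem:holes}.(1), it follows that no corner is a rim twin.

Thus every black cycle is assigned three darts of two-way edges, one from each pivot. Such a dart determines the cycle: the quad on its left either is marked with an arc of the cycle, or is marked white and owned by a node of the cycle.

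The rim nodes have at most two darts of two-way edges in total, one for each rim twin. Hence any $j$ black cycles are assigned at least $3j-2$ darts of inner nodes, and so they have at least $j$ inner pivots. Hall's theorem gives distinct representatives. They are critical by Lemma~\ref{lem:hexagon}.(1).
\end{proof}

\section{Verifying the Marking}\label{sec:verify}

Let $\mathcal H$ consist of the hexagons of the outermost black cycles and of the holes that lie inside no black cycle. These hexagons share no quad. The holes among them are admissible by Lemmas~\ref{lem:cluster} and~\ref{lem:stuck}. In the hexagon of a black cycle, we charge one rim edge to the chosen pivot and the other five to the corners.

All corners are inner nodes of $D$, so every hexagon in $\mathcal H$ has fewer quads than $D$. We mark these hexagons by induction, discarding earlier marks in them. Only loose quads outside $\mathcal H$ are still unmarked. If $|I|>1$, we draw a path through the white nodes $x_{i+1}$, $i\in I$, in the outer face of $D$.

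\begin{lemma}\label{lem:forest}
The marked diagonals and the added path form a forest.
\end{lemma}

\begin{proof}
We begin with the white edges. In the hexagon of a black cycle, at most one white rim node meets a marked diagonal. So no white cycle passes through it. The marking of a hole is acyclic and connects its corners exactly as its closed sides do. Hence there is no white cycle by Lemma~\ref{lem:white}.

No edge of $W$ crosses one of the black cycles of Section~\ref{sec:black}. So Lemma~\ref{lem:white} also shows that the three corners of every hole in $\mathcal H$ are connected by marked white diagonals.

Now suppose that the marked black diagonals contain a cycle $Y$. It is not contained in one hexagon of $\mathcal H$. If $Y$ used a quad of a hole in $\mathcal H$, it would traverse that hole in one or two paths between pivots. It would then separate two corners of the hole. This is impossible, as the corners are connected by white diagonals.

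So $Y$ uses only black arcs outside $\mathcal H$ and paths through hexagons of black cycles. Identify the three corners of each such hexagon to one node. This node has no leaving arc outside $\mathcal H$, and every other black node has at most one. Hence $Y$ yields a directed cycle that avoids the identified nodes and lies outside $\mathcal H$. But every directed black cycle of Section~\ref{sec:black} lies in a hexagon of $\mathcal H$, a contradiction.
\end{proof}

We mark the remaining quads by Lemma~\ref{lem:complete} and remove the added path. The result is an acyclic marking with property (3) of Theorem~\ref{thm:hex}. It remains to check the degrees.

\begin{lemma}\label{lem:degrees}
The marking has properties (1) and (2) of Theorem~\ref{thm:hex}.
\end{lemma}

\begin{proof}
Inner nodes of a hexagon in $\mathcal H$ satisfy (2) by induction. The degree of any other node is at most the number of its diagonals outside $\mathcal H$ plus the number of rim edges charged to it in hexagons of $\mathcal H$.

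We set aside the edges charged to the chosen pivots of black cycles. By Lemma~\ref{lem:pivots}, they add at most one to any degree, and only at critical inner nodes. We pay for everything else with darts of the node concerned.
\begin{compactenum}[(a)]
\item The main diagonal of $(a,b,c,d)$ is paid by $ab$ and $cd$.
\item The side diagonal of a loose quad $(a,b,c,d)$ is paid by $bc$ and by the dart of $d$ in the second quad of $a$.
\item The side arc of a selected port $w$ in $(m,b,g,w)$ is paid by $bg$ and $wg$.
\item The rim edge between a corner $v$ and its entering pivot $p$ is paid by $vp$ or $pv$, according to the node it is charged to. The same rule applies to the leaving pivot if $v$ is left by a side arc.
\item Suppose that a corner $v$ is left by the main arc of $(v,b,c,p)$. If the rim edge $vp$ is charged to $v$, it is paid by $vb$. Otherwise $v$ is a twin and a backward link, and the edge is paid by the dart of $p$ in the second quad of $v$.
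\end{compactenum}

All these darts lie in quads of $D$. No quad or hexagon uses a dart twice. So a conflict can arise only if a dart is used by a quad or hexagon in which it does not lie. There are three such cases.

First, let $w$ be a corner of Type 1 with partner $g$. The dart $wg$ is used outside the hole of $w$ only if $w$ is selected or a forward link, and then only once. In both cases the plain corner $w$ is open, so its hole does not use $wg$.

Second, rules (b) and (e) may use the middle dart of the second quad of a twin on behalf of its first quad. By Lemma~\ref{lem:hexagon}.(3), this second quad is outside $\mathcal H$. It is marked with its main diagonal, which does not use that dart. If it is $q(w)$ for a corner $w$ of Type 2, the port of $w$ is neither selected nor a forward link. So $w$ is shut, and its hole does not use the dart either.

Third, the hole of an open plain corner $w$ with partner $g$ uses the dart $gw$, which lies in $q(w)$. In Type 1, the quad $q(w)$ is marked with the side arc of $w$ or belongs to a hole in which $w$ is shut. In Types 2 and 3, the dart $gw$ is the middle dart of a quad marked with its main diagonal. Rules (b) and (e) do not use it: for Type 2 we have just seen this, and for Type 3 the quad is not a second quad. In Type 4, the dart $gw$ is the first dart of a quad marked with its side diagonal. So $gw$ has no other use.

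Hence every dart pays at most once, and the dart counts in Section~\ref{sec:quads} give (1) and (2).
\end{proof}

This completes the proofs of Theorems~\ref{thm:hex} and~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

We proved Gr\"unbaum's conjecture for 4-connected planar graphs and their duals. For all 3-connected planar graphs, we showed that Barnette's bound can be attained with a co-tree of maximum degree at most four. The proof is constructive: the maximality of the hole sequence is used only in Lemma~\ref{lem:holes}.(3), so it suffices to enlarge the sequence until $F$ is acyclic.

Degree four arises only at the pivots chosen in Lemma~\ref{lem:pivots}. For the full conjecture, one would like to treat the black cycles in the same way as the white ones. However, opening a black corner can move the arc of a white twin from its second quad to its first, and this can create a new white cycle. We do not know how to make the choices for the two colors compatible.

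\begin{thebibliography}{9}

\bibitem{Barnette}
D.~Barnette.
\newblock Trees in polyhedral graphs.
\newblock \emph{Canadian Journal of Mathematics}, 18:731--736, 1966.

\bibitem{Biedl}
T.~Biedl.
\newblock Trees and co-trees with bounded degrees in planar 3-connected graphs.
\newblock In \emph{Proc.\ SWAT}, 2014.

\bibitem{Edmonds}
J.~Edmonds.
\newblock Optimum branchings.
\newblock \emph{Journal of Research of the National Bureau of Standards}, 71B:233--240, 1967.

\bibitem{FPS}
\'E.~Fusy, D.~Poulalhon, and G.~Schaeffer.
\newblock Dissections, orientations, and trees with applications to optimal mesh encoding and random sampling.
\newblock \emph{ACM Transactions on Algorithms}, 4(2), 2008.

\bibitem{Gruenbaum}
B.~Gr\"unbaum.
\newblock Polytopes, graphs, and complexes.
\newblock \emph{Bulletin of the American Mathematical Society}, 76:1131--1201, 1970.

\bibitem{MNS}
K.~Mehlhorn, A.~Neumann, and J.~M. Schmidt.
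\newblock Certifying 3-edge-connectivity.
\newblock arXiv:1211.6553, 2012.

\bibitem{Ortlieb}
C.~Ortlieb.
\newblock Toward Gr\"unbaum's conjecture for 4-connected graphs.
\newblock In \emph{Proc.\ MFCS}, 2024.

\bibitem{OS}
C.~Ortlieb and J.~M. Schmidt.
\newblock Toward Gr\"unbaum's conjecture.
\newblock In \emph{Proc.\ SWAT}, 2024.

\end{thebibliography}

\end{document}
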